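# Confining subsets and hyperbolic actions from one ultrametric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Balasubramanya and Rasmussen established a correspondence between confining subsets of $H$ and cobounded quasi-parabolic actions of $H\rtimes\mathbb Z^n$. We give a short proof of both directions. It uses only the four-point definition of hyperbolicity and an approximate ultrametric inequality, together with the standard background on hyperbolic actions. The proof also computes the word metric up to an additive constant. This formula reduces their classification of the hyperbolic actions of generalized solvable Baumslag–Solitar groups to an elementary version of Ostrowski's theorem.

## 1. Introduction

Let $G=H\rtimes A$, where $H$ is any group and $A$ is abelian. The setting of [ABR] is $A=\mathbb Z^n$. Let $\rho\colon A\to\mathbb R$ be a nonzero homomorphism, extended to $G$ by $\rho(H)=0$. A symmetric subset $Q\subseteq H$ is *confining with respect to $\rho$* if:

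- **(a)** $zQz^{-1}\subseteq Q$ for every $z\in A$ with $\rho(z)\ge0$;
- **(b)** for every $h\in H$ there is $z\in A$ with $zhz^{-1}\in Q$;
- **(c)** $z_0(Q\cdot Q)z_0^{-1}\subseteq Q$ for some $z_0\in A$.

It is *strictly confining* if $zQz^{-1}\subsetneq Q$ for some $z\in A$. This is equivalent to $Q\ne H$. Indeed, if equality always holds in (a), then $A$ normalizes $Q$, and (b) gives $Q=H$. The converse is clear.

Fix any $C>0$ in $\rho(A)$ and put $Z_\rho=\{z\in A:|\rho(z)|\le C\}$. The two main theorems of [ABR] are the following.

**Theorem A** ([ABR, Theorem 1.1]). *Let $Q$ be confining with respect to $\rho$. Then:*

1. *the Cayley graph $\Gamma(G,Q\cup Z_\rho)$ is hyperbolic;*
2. *the action of $G$ on it is quasi-parabolic if $Q$ is strictly confining, and lineal otherwise;*
3. *the Busemann pseudocharacter of this action is proportional to $\rho$.*

**Theorem B** ([ABR, Theorem 1.2 and §3.2]). *Let $G$ act coboundedly on a hyperbolic space $X$, fixing a boundary point. Suppose that the Busemann pseudocharacter $\beta$ vanishes on $H$ and is nonzero (the latter is automatic for quasi-parabolic actions). Then $\beta$ is a homomorphism, and there is $Q\subseteq H$, confining with respect to $\beta$, such that $\Gamma(G,Q\cup Z_\beta)$ is $G$-equivariantly quasi-isometric to $X$. The set $Q$ is strictly confining if and only if the action is quasi-parabolic.*

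### Previous proofs

The case $A=\mathbb Z$ is due to Caprace, Cornulier, Monod and Tessera [CCMT, Theorem 4.1 and Proposition 4.6]. Their proof of hyperbolicity rewrites geodesics into a normal form.

The proof of Theorem A in [ABR, §3.1] extends that method. It rewrites paths while controlling Hausdorff distances, using the hyperbolicity of $\Gamma(\mathbb Z^n,Z_\rho)$. It then shows by a case analysis that geodesic bigons are thin, and applies Papasoglu's theorem [P] that thin bigons imply hyperbolicity. Parts 2 and 3 need separate arguments. The proof of Theorem B in [ABR, §3.2] rests on a sequence of estimates on how isometries shift a quasi-geodesic.

I know of no simpler proof in the literature. Later papers such as [BFZ, GT, CW] quote the results of [ABR] or [CCMT].

### What is new

The statements are those of [ABR]. The contribution is the proofs.

- **Theorem A.** We compute the word metric up to an additive constant by counting the edges of an arbitrary path (Lemma 1). All three conclusions are read off from the formula. Normal forms, fellow travelling, bigons and Papasoglu's theorem are not needed.
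- **Theorem B.** Two applications of a single inequality for conjugates, (6) below, replace all the estimates on quasi-geodesics.
- **The application.** In Section 5 we also reprove [ABR, Theorem 1.3]. The original proof depends on the classification of the hyperbolic actions of $BS(1,k)$ in [AR]. Ours does not.

Several ingredients are borrowed. The shape of the distance formula is that of the hyperbolic cone of Bonk and Schramm [BoS]. The passage between ultrametric and four-point inequalities is standard; see [BuS]. Length estimates for contracting automorphisms appear in [CT], and the device of multiplying in pairs is used in [CCMT, Lemma 4.7]. The function $\lambda$ of Section 4 is a coarse analogue of Brown's HNN valuations [Br]. Valuations are also used to study confining subsets in [ABPR].

## 2. Standard background

Actions are isometric and hyperbolic spaces are geodesic. For an action on $X$ with basepoint $o$, write $|g|=d(o,go)$. Word length with respect to $S$ is written $|g|_S$.

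**Four-point condition** [BH, III.H.1.22]. A geodesic space is hyperbolic if and only if there is $\delta\ge0$ such that, for all points $x,y,u,w$,
$$
d(x,y)+d(u,w)\le\max\{d(x,u)+d(y,w),\ d(x,w)+d(y,u)\}+\delta. \tag{1}
$$

**Types of action** [G, §8.2], [CCMT, §3]. An action on a hyperbolic space is *lineal* if an orbit has exactly two limit points in the boundary. It is *quasi-parabolic* if it fixes a boundary point and an orbit has at least three, equivalently infinitely many, limit points. In that case the fixed point is unique. Actions of both types have loxodromic elements, and equivariant quasi-isometries preserve the type.

**Busemann pseudocharacter** [M, §4.1]. Suppose that $G$ fixes $\xi\in\partial X$, and let $x_j\to\xi$. Then
$$
\varphi(g)=\limsup_{j\to\infty}\big(d(go,x_j)-d(o,x_j)\big)
$$
is a quasimorphism. Its homogenization $\beta(g)=\lim_j\varphi(g^j)/j$ is the Busemann pseudocharacter. It is independent of $o$ and $(x_j)$, the difference $\beta-\varphi$ is bounded, and $|\beta(g)|\le|g|$. We have $\beta(g)>0$ exactly when $g$ is loxodromic with repelling point $\xi$.

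**Švarc–Milnor lemma** [ABO, Lemma 3.11]. If $G$ acts coboundedly on a geodesic space $X$, then for large $N$ the set $Y=\{g:|g|\le N\}$ generates $G$, and the orbit map $(G,d_Y)\to X$ is a quasi-isometry.

## 3. Proof of Theorem A

Rescale $\rho$ so that $C=1$, and choose $t\in A$ with $\rho(t)=1$. Put $S=Q\cup Z_\rho$. Writing $z\in A$ as a power of $t$ times an element of $Z_\rho$ gives
$$|z|_S\le|\rho(z)|+1.$$
By (b), $S$ therefore generates $G$. Let $d$ be the word metric. Call $b=-\rho$ the *height*. An edge labelled by $Q$ preserves height, and an edge labelled by $Z_\rho$ changes it by at most $1$.

For $h\in H$, define
$$
\nu(h)=\inf\{\rho(z): z\in A,\ zhz^{-1}\in Q\}\in[-\infty,\infty).
$$
Then $\nu(1)=-\infty$ and $\nu\le0$ on $Q$. By (a), we have $zhz^{-1}\in Q$ whenever $\rho(z)>\nu(h)$. With $c=\max\{0,\rho(z_0)\}$,
$$
\nu(h^{-1})=\nu(h),\qquad \nu(zhz^{-1})=\nu(h)+b(z),\qquad \nu(hh')\le\max\{\nu(h),\nu(h')\}+c. \tag{2}
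$$
The two equalities are immediate. For the inequality, suppose that $z$ conjugates $h$ into $Q$ and $z'$ conjugates $h'$ into $Q$, with $\rho(z)\ge\rho(z')$, say. Then $z$ conjugates both into $Q$ by (a), so $z_0z$ conjugates $hh'$ into $Q$ by (c).

For $x=hz$ and $y=h'z'$ in $G$, where $h,h'\in H$ and $z,z'\in A$, put
$$
m(x,y)=\max\{\nu(h^{-1}h'),\,b(x),\,b(y)\},\qquad D(x,y)=2m(x,y)-b(x)-b(y).
$$
Thus $D(x,y)$ is the cost of climbing from $x$ to height $m(x,y)$ and descending to $y$. By (2), $m$ is symmetric and
$$
m(x,y)\le\max\{m(x,u),m(u,y)\}+c. \tag{3}
$$

**Lemma 1.** *There is $K\ge0$, depending only on $c$, such that $D-K\le d\le D+5$ on $G\times G$.*

*Proof.* Choose an integer $j$ with $m(x,y)<j\le m(x,y)+1$. Then $t^jh^{-1}h't^{-j}\in Q$. The route $hz\to ht^{-j}\to h't^{-j}\to h'z'$ gives
$$
d(x,y)\le(j-b(x)+1)+1+(j-b(y)+1)\le D(x,y)+5.
$$

Conversely, take any edge path from $x$ to $y$. Let $N$ be its length, $\ell$ its number of $Q$-edges, and $M$ the greatest height of its vertices. Only the $Z_\rho$-edges change height, so
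$$2M-b(x)-b(y)\le N-\ell.$$
Only the $Q$-edges change the $H$-coordinate. An edge labelled $q\in Q$ leaving $h_iz_i$ multiplies $h_i$ on the right by $z_iqz_i^{-1}$, and $\nu(z_iqz_i^{-1})\le b(z_i)\le M$. So $h^{-1}h'$ is a product of $\ell$ elements with $\nu\le M$. Multiplying these in pairs repeatedly and using (2) gives
$$m(x,y)\le M+c\lceil\log_2(\ell+1)\rceil.$$
Hence $D(x,y)\le N+K$, where $K=\max_{\ell\ge0}\big(2c\lceil\log_2(\ell+1)\rceil-\ell\big)<\infty$. ∎

**Hyperbolicity.** Let $x,y,u,w\in G$. Inequality (1) is symmetric under $x\leftrightarrow y$ and under $u\leftrightarrow w$. We may therefore assume that $m(x,u)$ is the least of $m(x,u)$, $m(x,w)$, $m(y,u)$, $m(y,w)$. Then (3) gives
$$m(x,y)\le m(y,u)+c,\qquad m(u,w)\le m(x,w)+c.$$
Add these, double, and subtract the four heights:
$$D(x,y)+D(u,w)\le D(x,w)+D(y,u)+4c.$$
By Lemma 1, the vertices satisfy (1) with a uniform constant. Every point of the graph is within $1/2$ of a vertex, so the graph is hyperbolic.

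**The Busemann pseudocharacter.** The line $j\mapsto t^j$ is geodesic, since an edge changes height by at most $1$. Let $\xi=\lim_{j\to\infty}t^{-j}$. For fixed $g\in G$ and all large $j$, the definition of $D$ gives
$$D(gt^{-j},t^{-j})=|\rho(g)|,\qquad D(g,t^{-j})=j+\rho(g).$$
By Lemma 1, the first equality shows that $g$ fixes $\xi$. The second shows that $\varphi-\rho$ is bounded, taking $o=1$ and $x_j=t^{-j}$. Homogenizing gives $\beta=\rho$.

**The type of the action.** If $Q=H$, every vertex $hz=z(z^{-1}hz)$ is within distance $2$ of the line $(t^j)$, so the action is lineal. In this case $D(g,t^j)=j-\rho(g)$ for large $j$, so the pseudocharacter at the other end of the line is $-\rho$.

If $Q\ne H$, choose $h\in H\setminus Q$, so that $\nu(h)\ge0$. Consider the three geodesic rays $t^{-j}$, $t^j$, $ht^j$, for $j\ge0$. Their $j$-th points lie within $j+|h|_S$ of $1$, and by Lemma 1 they are pairwise at distance at least $2j-K$. Their pairwise Gromov products at $1$ are therefore bounded, so the rays have three distinct limits. Since $G$ fixes $\xi$, the action is quasi-parabolic. This proves Theorem A. ∎

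## 4. Proof of Theorem B

For $h\in H$ and $z,z'\in A$ we have $(hzz')^j\in Hz^jz'^j$. Apply the homogeneous quasimorphism $\beta$, divide by $j$, and let $j\to\infty$. This gives $\beta(hzz')=\beta(z)+\beta(z')$, so $\beta$ is a homomorphism.

We now reverse the construction of Section 3, recovering the analogue of $m$ from the metric. For $x,y,g\in G$, put
$$
\mu(x,y)=\tfrac12\big(d(xo,yo)-\beta(x)-\beta(y)\big),\qquad \lambda(g)=\tfrac12\big(|g|-\beta(g)\big)\ge0.
$$
Then $\mu$ is symmetric and
$$
\mu(x,xg)=\lambda(g)-\beta(x). \tag{4}
$$
Apply (1) to $xo,yo,uo,x_j$, where $x_j$ tends to the fixed boundary point. Subtracting $d(o,x_j)$ and taking upper limits gives
$$
d(xo,yo)+\varphi(u)\le\max\{d(xo,uo)+\varphi(y),\ d(yo,uo)+\varphi(x)\}+\delta.
$$
Replace $\varphi$ by $\beta$, subtract $\beta(x)+\beta(y)+\beta(u)$, and halve. With $\varepsilon=\delta/2+\sup|\varphi-\beta|$, we obtain
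$$
\mu(x,y)\le\max\{\mu(x,u),\mu(u,y)\}+\varepsilon. \tag{5}
$$

Let $f,g\in G$ with $\beta(g)\ge0$. By (4), the values of $\mu$ on consecutive terms of the chain $1,\ f,\ fg,\ fgf^{-1}$ are $\lambda(f)$, $\lambda(g)-\beta(f)$ and $\lambda(f)-\beta(g)$. Two uses of (5) give
$$
\lambda(fgf^{-1})\le\max\{\lambda(f),\ \lambda(g)-\beta(f)\}+2\varepsilon. \tag{6}
$$

**First application of (6).** Fix $f\in A$ with $\beta(f)>2\varepsilon$, and put $E=\lambda(f)+2\varepsilon$. Take $g=z\in A$ with $\beta(z)\ge0$. Since $fzf^{-1}=z$, the maximum in (6) cannot be its second term. Hence $\lambda(z)\le E$. As $|z^{-1}|=|z|$, it follows that
$$
|z|\le|\beta(z)|+2E\qquad\text{for all }z\in A. \tag{7}
$$

**Second application of (6).** Take $g=h\in H$ and $f=z\in A$ with $\beta(z)\ge|h|$. The maximum in (6) is now at most $E$. With $r=2E+4\varepsilon$, this gives
$$
|zhz^{-1}|\le r\qquad\text{whenever }\beta(z)\ge|h|. \tag{8}
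$$

**The confining subset.** Define
$$
Q=\{h\in H:\ |zhz^{-1}|\le r\ \text{ for all }z\in A\text{ with }\beta(z)\ge0\}.
$$
This set is symmetric and satisfies (a). By (8), $zhz^{-1}\in Q$ whenever $\beta(z)\ge|h|$. This gives (b). It also gives (c), because $|h|\le2r$ for $h\in Q\cdot Q$.

Put $S=Q\cup Z_\beta$. By (7) and the definition of $Q$, the function $|\cdot|$ is bounded on $S$.

Conversely, suppose that $|hz|\le N$. Then $|\beta(z)|\le N$, so $|z|_S\le N/C+1$, and (7) gives $|h|\le2N+2E$. Thus $h\in w^{-1}Qw$ for any fixed $w\in A$ with $\beta(w)\ge2N+2E$. So $|hz|_S$ is bounded in terms of $N$ alone.

Hence $S$ and the Švarc–Milnor generating set $Y$ each have bounded word length with respect to the other. The orbit map $(G,d_S)\to X$ is therefore an equivariant quasi-isometry. The last assertion of Theorem B follows from part 2 of Theorem A. ∎

## 5. Application: generalized solvable Baumslag–Solitar groups

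Let $k=k_1\cdots k_n\ge2$, where the $k_i>1$ are powers of distinct primes $p_i$. Let $G_k=R\rtimes A$, where $R=\mathbb Z[1/k]$ and $A=\langle k_1,\dots,k_n\rangle\le\mathbb Q_{>0}^\times$ acts by multiplication. We regard $(h,z)\in G_k$ as the affine map $w\mapsto zw+h$.

A cobounded action on $X$ is *dominated* by one on $X'$ if $|g|_X\le\kappa|g|_{X'}+\kappa$ for some $\kappa$ and all $g$. Identifying mutually dominating cobounded hyperbolic actions gives the poset $\mathcal H(G_k)$; see [ABO, §3].

**Theorem C** ([ABR, Theorem 1.3]; [AR] for $n=1$). *The poset $\mathcal H(G_k)$ consists of:*

- *the action on a point, which is the least element;*
- *pairwise incomparable lineal actions on $\mathbb R$, one for each nonzero homomorphism $A\to\mathbb R$ up to nonzero scaling (so uncountably many if $n\ge2$);*
- *$n+1$ pairwise incomparable quasi-parabolic actions, one on $\mathbb H^2$ and $n$ on trees.*

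*Each quasi-parabolic action dominates exactly one lineal action and is dominated by none.*

Let $V=\{\infty,p_1,\dots,p_n\}$. For $v\in V$, let $|\cdot|_v$ be the corresponding real or $p$-adic absolute value.

**Lemma 2.** *Let $Q\subsetneq R$ be confining, with $\nu$ and $b$ as in Section 3. There are $v\in V$ and $s>0$ such that*
$$\nu(x)=s\log|x|_v+O(1)\ \text{ on }R\setminus\{0\},\qquad b(z)=s\log|z|_v\ \text{ on }A.$$

*Proof.* In additive notation, (2) reads
$$\nu(-x)=\nu(x),\qquad\nu(zx)=\nu(x)+b(z),\qquad\nu(x+y)\le\max\{\nu(x),\nu(y)\}+c.$$
Choose $v\in V$, $\pi\in A$ and $\mathcal O\subseteq R$ as follows.

- If $b(k_i)<0$ for some $i$, let $v=p_i$, let $\pi$ be a positive power of $k_i$, and let $\mathcal O=\mathbb Z$.
- Otherwise $b(k)>0$. Let $v=\infty$, let $\pi$ be a positive power of $1/k$, and let $\mathcal O=R\cap[-1,1]$.

In both cases $|\pi|_v<1$. Take the power large enough that $b(\pi)<-c$.

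Every element of $\mathcal O$ is, up to sign, a finite sum $\sum_{j\ge0}a_j\pi^j$ with integer digits $0\le a_j<U=\max\{\pi,1/\pi\}$. A digit $a$ satisfies $\nu(ax)\le\nu(x)+(U-1)c$. Write such a sum as $a_0+\pi(a_1+\cdots)$ and induct on its length. Since $b(\pi)<-c$, this gives
$$
\nu(ax)\le\nu(x)+Uc\qquad(a\in\mathcal O,\ x\in R). \tag{9}
$$

Let $x,y\in R$ with $0<|y|_v\le|x|_v$. We claim that there is $e\in R$ such that $y\in\mathcal Ox+\pi^j\mathcal Oe$ for all $j\ge0$. If $v=\infty$, take $e=1$ and use the density of $\mathcal O$ in $[-1,1]$. If $v=p_i$, take a generator $e$ of $\mathbb Zx+\mathbb Zy$. Then the integer $x/e$ is prime to $p_i$, hence to $\pi^j$, and Bézout's identity proves the claim.

By (9), it follows that $\nu(y)\le\max\{\nu(x),\nu(e)+jb(\pi)\}+(U+1)c$. Letting $j\to\infty$ gives
$$
\nu(y)\le\nu(x)+(U+1)c\qquad\text{whenever }0<|y|_v\le|x|_v. \tag{10}
$$

Given $x\ne0$, choose $j\in\mathbb Z$ with $|\pi^{j+1}|_v<|x|_v\le|\pi^j|_v$. Applying (10) twice gives $\nu(x)=\nu(1)+jb(\pi)+O(1)$. Here $\nu(1)$ is finite, because $\nu\ge0$ on the nonempty set $R\setminus Q$. This proves the first formula, with $s=b(\pi)/\log|\pi|_v$. For the second, put $x=z^j$, divide by $j$, and let $j\to\infty$. ∎

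*Proof of Theorem C.* For $v\in V$, put
$$L_v(h,z)=2\log\max\{1,|h|_v,|z|_v\}-\log|z|_v.$$

*The listed actions exist.* A nonzero homomorphism $\chi\colon A\to\mathbb R$ gives a cobounded action on $\mathbb R$ by translations, with displacement $|\chi(z)|$.

The affine action on the upper half-plane satisfies $2\cosh d(i,h+iz)=(1+h^2+z^2)/z$. Its displacement is therefore $L_\infty+O(1)$.

For $p=p_i$, the group acts on the tree whose vertices are the balls of $\mathbb Q_p$, each joined to the next larger ball containing it. The smallest ball containing both $\mathbb Z_p$ and $h+z\mathbb Z_p$ has radius $\max\{1,|h|_p,|z|_p\}$. So the displacement is $L_p/\log p$.

These last $n+1$ actions are cobounded, because $R$ is dense in each completion and $|k|_v\ne1$. Each fixes the boundary point $\infty$. The limit set contains the fixed point $0$ of the loxodromic map $w\mapsto kw$, and hence its infinite orbit $R$. So these actions are quasi-parabolic.

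*There are no others.* Take a cobounded action on an unbounded hyperbolic space. Since $G_k$ is solvable, it has no nonabelian free subgroup. By Gromov's classification [G, §8.2], [CCMT, §3], the action is lineal or quasi-parabolic. No element of $R$ is loxodromic, since each is conjugate to its own $k$-th power.

The action fixes a boundary point. Otherwise it is lineal, and some $g$ exchanges the two fixed points of a loxodromic $f$. Then $f$ and $gf^{-1}g^{-1}$ have the same repelling point. The Busemann pseudocharacter of its stabilizer is positive on both, hence on $f^jgf^{-j}g^{-1}$ for large $j$. This commutator lies in $R$, a contradiction.

So Theorem B applies and gives a confining set $Q$. By Lemma 1, with $\nu$ and $b$ as in Section 3,
$$|(h,z)|_S=2\max\{\nu(h),0,b(z)\}-b(z)+O(1).$$
If $Q=R$, this is $|b(z)|+O(1)$. Otherwise it is $sL_v(h,z)+O(1)$ by Lemma 2. In either case the action is equivalent to a listed one.

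*The order.* If $|\chi|\le\kappa|\chi'|+\kappa$ on $A\cong\mathbb Z^n$, then homogeneity and continuity give $|\chi|\le\kappa|\chi'|$ on $\mathbb R^n$. So $\chi$ and $\chi'$ are proportional.

Next, $L_v(h,z)\ge\big|\log|z|_v\big|$, with equality when $h=0$. So $L_v$ dominates exactly one lineal action, the one with $\chi=\log|\cdot|_v$.

Finally, take $h_j=j$ if $v=\infty$, and $h_j=p^{-j}$ if $v=p$. Along the sequence $(h_j,1)$, the function $L_v$ is unbounded, while the other $L_{v'}$ and all the $|\chi|$ vanish. So no other listed action dominates $L_v$. ∎
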